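# GENERIC FRUSTRATION-FREE SPIN CHAINS NEED NOT BE GAPPED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study translation-invariant chains of $d$-level spins whose nearest-neighbour interaction is a projection of rank $r\le d^2/4$. All these chains are frustration-free, and for $d=2$ almost all of them are gapped by a theorem of Bravyi and Gosset. We show that the generic gap fails for every $d\ge5$. For each rank $r=k(d-k)$ with $2\le k<d/2$, we construct a nonempty open set of projections for which the gap is exponentially small in the length, with both open and periodic boundary conditions. On this set the spectra of long open chains also have eigenvalues at arbitrarily small scales independent of the length. A Haar-random interaction of such a rank is therefore gapped with probability strictly between $0$ and $1$. The proof combines uniform norm estimates in the associated quadratic algebra with a convergent reduction of words.

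**Contents**

1. Introduction
2. The Moduli Space of Frustration-Free Chains
3. Uniform Bounds in the Quadratic Algebra
4. Convergent Reduction of Words
5. Cancellation across a Cut
6. The Low-Lying Spectrum

## 1 Introduction

A basic question about quantum spin chains is whether a typical Hamiltonian has a spectral gap. It has a precise form for translation-invariant nearest-neighbour chains that are frustration-free, meaning that the ground states minimise every local term. Such a chain is specified by a subspace $R\subset\mathbb C^d\otimes\mathbb C^d$, the range of the interaction. Movassagh, Farhi, Goldstone, Nagaj, Osborne and Shor [12] showed that generic chains of rank $r=\dim R\le d^2/4$ are frustration-free. One can thus draw $R$ at random from a Grassmannian and ask for the probability of a gap. The evidence so far has been of three kinds:

1) For qubits, Bravyi and Gosset [4] classified the gapped and gapless chains. In rank one the gapless ones form a set of measure zero.

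2) For larger $d$ and small rank, Lemm [9] proved that the chain is gapped with positive probability, and Jauslin and Lemm [8] extended this to higher-dimensional lattices. For rank one, Hunter-Jones and Lemm [7] obtained a gap with high probability at large $d$.

3) Gapless translation-invariant frustration-free chains are known, some with exponentially small gap, such as the area-weighted Motzkin chain of Levine and Movassagh [10]. Their interactions are specially chosen. Movassagh's theorem on generic gaplessness [11] concerns local terms drawn independently at each place, and relies on rare regions of the interaction.

These results leave open whether the probability of a gap is always one, as it is for qubits. We show that it is not. For every $d\ge5$ there are ranks strictly below $d^2/4$ for which the gapless chains have nonempty interior in the Grassmannian (Theorem 2). No symmetry is imposed on the interaction. The first case is $d=5$, $r=6$, and the relative rank $r/d^2$ can be arbitrarily small. Since the gapped chains also have nonempty interior, there is no zero-one law (Corollary 3).

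We start from a model in which a kink hops through a string of conserved colours. Its hopping terms are a coloured version of those of Bachmann and Nachtergaele [2]. The drift of the kink depends on the colour, so a suitable string traps it in a double well. The difficulty is that a generic perturbation destroys all the conservation laws of this model. It gives the kink a nonzero amplitude to decay at each step, which one would expect to open a gap.

The new point is that these decay amplitudes can be cancelled to all orders. We work in the quadratic algebra with relations $R$, whose homogeneous components are the ground spaces. On each side of a cut we find words on which multiplication by a letter has, up to an exponentially small error, only $k$ outcomes instead of $d$ (Lemma 7). The cut then carries $k^2$ decay channels against $r>k^2$ relations, and the surplus gives an exponentially accurate cancellation (Proposition 8).

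The reduction of words is that of Bergman [3], for leading monomials without overlaps as in Anick [1]. It converges here instead of terminating, as in division theorems for analytic functions. We prove everything that we use.

Throughout, "gap" means the finite-volume gap, as in [4] and [9]. We make no claim about the gaps of individual infinite-volume ground states, and we do not decide the question for ranks other than those of Theorem 2.

## 2 The Moduli Space of Frustration-Free Chains

Let $V=\mathbb C^d$, and let $\mathrm{Gr}_r$ be the Grassmannian of $r$-dimensional subspaces of $V\otimes V$. For $R\in\mathrm{Gr}_r$ let $P$ be the orthogonal projection onto $R$. The open and periodic Hamiltonians on $V^{\otimes N}$ are

$$H_N=\sum_{j=1}^{N-1}P_{j,j+1},\qquad H_N^\circ=H_N+P_{N,1}. \tag{2.1}$$

We denote their smallest nonzero eigenvalues by $\gamma_N$ and $\gamma_N^\circ$. The chain is *gapped* if $\inf_N\gamma_N>0$, and *gapless* otherwise.

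Let $\mathcal A=T(V)/(R)$, and let $I_n\subset V^{\otimes n}$ be the degree $n$ part of the ideal $(R)$. We give $\mathcal A_n=V^{\otimes n}/I_n$ the quotient norm and identify it with

$$I_n^\perp=\ker H_n\qquad(\mathcal A_0=\mathbb C,\ \mathcal A_1=V).$$

The product $\mathcal A_m\otimes\mathcal A_n\to\mathcal A_{m+n}$ is then the orthogonal projection onto a subspace. For $n\ge1$ there are exact sequences of contractions

$$\mathcal A_{n-1}\otimes R\xrightarrow{\ \delta\ }\mathcal A_n\otimes V\xrightarrow{\ \mu\ }\mathcal A_{n+1}\to0,\qquad R\otimes\mathcal A_{n-1}\xrightarrow{\ \delta'\ }V\otimes\mathcal A_n\xrightarrow{\ \mu'\ }\mathcal A_{n+1}\to0, \tag{2.2}$$

where all four maps are given by multiplication.

Write $N=m+n$ and single out the bond $(m,m+1)$. The ground space of the other bonds of the open chain is $\mathcal A_m\otimes\mathcal A_n$. Orthogonal projection onto it defines

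$$\partial=\partial_{m,n}:\mathcal A_{m-1}\otimes R\otimes\mathcal A_{n-1}\longrightarrow\mathcal A_m\otimes\mathcal A_n. \tag{2.3}$$

The projection $P_{m,m+1}$ commutes with the terms on bonds disjoint from $(m,m+1)$. Hence, for $\Psi\in\mathcal A_m\otimes\mathcal A_n$,

$$\partial^*\Psi=P_{m,m+1}\Psi,\qquad \langle\Psi,H_N\Psi\rangle=\|\partial^*\Psi\|^2,\qquad \ker\partial^*=\ker H_N. \tag{2.4}$$

If $\partial$ is injective, its smallest singular value equals $\|\partial^*\Psi\|$ for some unit vector $\Psi\perp\ker H_N$. In that case

$$\gamma_N\le\frac{\|\partial\zeta\|^2}{\|\zeta\|^2}\qquad\text{for all }\zeta\ne0. \tag{2.5}$$

On the ring, the other bonds form an open chain with sites $m+1,\dots,N,1,\dots,m$. The same construction gives

$$\partial^\circ:\mathcal A_{N-2}\otimes R\longrightarrow\mathcal A_N, \tag{2.6}$$

where $R$ sits on $(m,m+1)$ and $\mathcal A_{N-2}$ on the sites $m+2,\dots,N,1,\dots,m-1$. Formulas (2.4) and (2.5) hold for $\partial^\circ$, $H_N^\circ$ and $\gamma_N^\circ$.

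The next proposition collects standard facts. Part (i) is the Golod–Shafarevich argument [6], compare [12]. Part (ii) is the projection estimate of [5], used as in [9].

**Proposition 1.** *Let $1\le r\le d^2/4$ and $N\ge4$.*

*(i) For every $R\in\mathrm{Gr}_r$, both $H_N$ and $H_N^\circ$ have nonzero kernel.*

*(ii) If $\|P_{12}P_{23}\|=e<1/2$, then $\gamma_N,\gamma_N^\circ\ge1-2e$. This condition defines a nonempty open subset of $\mathrm{Gr}_r$.*

**Proof.** (i) Let $h_n=\dim\mathcal A_n$, and let $x_+\ge x_->0$ be the roots of $x^2-dx+r$. By (2.2),

$$h_{n+1}-x_+h_n\ge x_-(h_n-x_+h_{n-1}).$$

Since $h_1-x_+h_0=x_->0$, we get $h_n>x_+h_{n-1}$ for all $n\ge1$. Thus $h_N>0$, and (2.6) gives $\dim\ker H_N^\circ\ge h_N-rh_{N-2}>0$.

(ii) One has $P_{12}P_{23}+P_{23}P_{12}\ge-e(P_{12}+P_{23})$, and terms on disjoint bonds have nonnegative products. So $H^2\ge(1-2e)H$ for both Hamiltonians. Finally $e=0$ when $R\subset V_1\otimes V_1^\perp$, and such an $R$ exists if $\dim V_1=\lfloor d/2\rfloor$. $\square$

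From now on we fix

$$2\le k<d/2,\qquad r=k(d-k),\qquad 0<q<\kappa<1.$$

Split an orthonormal basis of $V$ into three sets of *letters*,

$$\mathsf A=\{a_1,\dots,a_k\},\qquad \mathsf B,\qquad \mathsf C=\{c_1,\dots,c_k\},\qquad |\mathsf B|=d-2k\ge1,$$

with spans $V_{\mathsf A},V_{\mathsf B},V_{\mathsf C}$. Tensor products of letters are written as words. Put $t_1=q$, $t_2=q^{-1}$, and $t_i=1$ for $i\ge3$. Our base point in $\mathrm{Gr}_r$ is

$$R_0=\operatorname{span}\{\,a_ic_j,\ \ a_ib-t_i\,bc_i\ :\ 1\le i,j\le k,\ b\in\mathsf B\,\}. \tag{2.7}$$

In this model a letter $b$ is a kink between a region of $a$'s and a region of $c$'s, and the indices $i$ are the colours. The ground state amplitude is multiplied by $t_i$ when the kink crosses the colour $i$ from left to right. The colour string $1\cdots1\,2\cdots2$ is therefore a double well.

**Theorem 2.** *There is an open neighbourhood $\mathcal U$ of $R_0$ in $\mathrm{Gr}_r$ such that the following hold for every $R\in\mathcal U$.*

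*(i) For $N\ge4$,*

$$\dim\ker H_N=\frac{(d-k)^{N+1}-k^{N+1}}{d-2k},\qquad \dim\ker H_N^\circ=(d-k)^N+k^N.$$

*(ii) For $N\ge4$, both $\gamma_N$ and $\gamma_N^\circ$ are at most $256\,q^{-7}\kappa^N$.*

*(iii) For every $\varepsilon>0$ there is $\varepsilon'>0$ such that $H_N$ has an eigenvalue in $[\varepsilon',\varepsilon]$ for all sufficiently large $N$.*

Part (ii) for the ring shows that the small gap is not an edge effect. Part (iii) shows that the open chain does not merely have a band of almost degenerate ground states below a true gap.

**Corollary 3.** *Let $r=k(d-k)$ with $2\le k<d/2$.*

*(i) The gapped chains are not dense in $\mathrm{Gr}_r$. A Haar-random chain is gapped with probability strictly between $0$ and $1$.*

*(ii) There are $g\in GL(V)$ and a nonempty open set of $R\in\mathrm{Gr}_r$ such that $R$ is gapless and $(g\otimes g)R$ is gapped.*

**Proof.** Nonempty open sets have positive Haar measure, so (i) follows from Theorem 2 and Proposition 1.

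For (ii), let $g_s$ multiply each $c_i$ by $s$ and fix the other letters. As $s\to0$, the subspace $(g_s\otimes g_s)R_0$ tends to $V_{\mathsf A}\otimes V_{\mathsf A}^\perp$. Fix a small $s\ne0$. By continuity, $(g_s\otimes g_s)R$ satisfies the condition of Proposition 1(ii) for all $R$ near $R_0$. $\square$

Thus, even on an open set, the gap is not determined by the isomorphism class of the quadratic algebra.

## 3 Uniform Bounds in the Quadratic Algebra

Choose $\theta\in(q,1)$ and $\sigma\in[1/2,1)$ with

$$\theta/\sigma^2\le\kappa. \tag{3.1}$$

We shall define $\mathcal U$ by finitely many conditions, each valid on a neighbourhood of $R_0$. None of them depends on the length of the chain.

The base point has a mirror symmetry. Let $i\mapsto\bar i$ exchange $1$ and $2$ and fix the other indices, so that $t_{\bar i}=t_i^{-1}$. Let $\tau$ exchange $a_i$ with $c_{\bar i}$ and fix $\mathsf B$. The unitary $x\otimes y\mapsto\tau y\otimes\tau x$ preserves $R_0$. We take $\mathcal U$ invariant under it, by intersecting with the mirror image. Every statement about $R\in\mathcal U$ then has a mirror statement, in which words are reversed and $\tau$ is applied to the letters.

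Let $L=V_{\mathsf A}\otimes(V_{\mathsf B}\oplus V_{\mathsf C})$. Each $R$ near $R_0$ is a graph

$$R=\{z-\rho z:z\in L\},\qquad \rho:L\to L^\perp, \tag{3.2}$$

where $\rho$ depends continuously on $R$. At the base point,

$$\rho_0(a_ib)=t_i\,bc_i,\qquad \rho_0(a_ic_j)=0,\qquad \|\rho_0\|=q^{-1}.$$

Our first condition on $\mathcal U$ is that $e=\|\rho-\rho_0\|$ satisfy

$$1-(16e/q)^2\ge\sigma^2. \tag{3.3}$$

In particular $e\le q/16$.

**Lemma 4.** *Let $R\in\mathcal U$. In all degrees:*

*(i) $\|\mu v\|\ge\sigma\|v\|$ for $v\in\mathcal A_n\otimes V_{\mathsf A}$, and $\|\mu'v\|\ge\sigma\|v\|$ for $v\in V_{\mathsf C}\otimes\mathcal A_n$.*

*(ii) The maps $\delta$ and $\delta'$ are bounded below by $c_0=q^2/48$.*

**Proof.** By mirror symmetry it is enough to treat $\mu$ and $\delta$. Part (i) is clear for $n=0$. Assume it for $n-1$, and define maps $\mathcal A_{n-1}\otimes L\to\mathcal A_n\otimes V$ by

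$$F\zeta=(\mu\otimes1)(\zeta-\rho\zeta),\qquad F_0\zeta=(\mu\otimes1)(\zeta-\rho_0\zeta).$$

In both formulas $\mu$ is the product of the algebra defined by $R$. We have $\operatorname{Im}F=\operatorname{Im}\delta$ and $\|F-F_0\|\le e$.

Write $\zeta=\zeta_{\mathsf B}+\zeta_{\mathsf C}$ according to the last letter. Then $F_0\zeta$ has no component with last letter in $\mathsf A$. Its components with last letter in $\mathsf B$ and in $\mathsf C$ are

$$(\mu\otimes1)\zeta_{\mathsf B}\qquad\text{and}\qquad(\mu\otimes1)(\zeta_{\mathsf C}-\rho_0\zeta_{\mathsf B}).$$

The induction hypothesis and $\sigma\ge1/2$ give

$$\|\zeta_{\mathsf B}\|\le2\|F_0\zeta\|,\qquad \|\zeta_{\mathsf C}\|\le2\|F_0\zeta\|+2q^{-1}\|\zeta_{\mathsf B}\|.$$

Hence $\|\zeta\|\le8q^{-1}\|F_0\zeta\|$, and so

$$\|F\zeta\|\ge\frac q{16}\|\zeta\|. \tag{3.4}$$

Since $\|\zeta-\rho\zeta\|\le3q^{-1}\|\zeta\|$, this proves (ii) in this degree.

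Now let $v\in\mathcal A_n\otimes V_{\mathsf A}$. It is orthogonal to $F_0\zeta$, so

$$|\langle v,F\zeta\rangle|\le e\|v\|\|\zeta\|\le(16e/q)\|v\|\|F\zeta\|.$$

The projection of $v$ onto $\operatorname{Im}F=\ker\mu$ therefore has norm at most $(16e/q)\|v\|$. As $\mu$ is an orthogonal projection, (3.3) gives (i) for $n$. $\square$

Because $\delta$ is injective, $h_{n+1}=dh_n-rh_{n-1}$. The roots of $x^2-dx+r$ are $d-k$ and $k$. Therefore

$$h_n=\frac{(d-k)^{n+1}-k^{n+1}}{d-2k},\qquad h_N-rh_{N-2}=(d-k)^N+k^N. \tag{3.5}$$

Iterating Lemma 4(i) also gives, for the norms in $\mathcal A$,

$$\|\eta\,a_1^j\|\ge\sigma^j\|\eta\|,\qquad \|c_2^j\,\eta\|\ge\sigma^j\|\eta\|\qquad(\eta\in\mathcal A_n). \tag{3.6}$$

**Lemma 5.** *For each $m\ge1$ there is a constant $C_m$, independent of $n$, such that $\|\zeta\|\le C_m\|\partial_{m,n}\zeta\|$ for all $\zeta$. In particular $\partial_{m,n}$ is injective.*

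**Proof.** We have $\partial_{1,n}=\delta'$, so $C_1=c_0^{-1}$ works. Let $m\ge2$, and put

$$v=(1\otimes\delta')\zeta\in\mathcal A_{m-1}\otimes V\otimes\mathcal A_n.$$

Then $\|v\|\ge c_0\|\zeta\|$ and $(\mu\otimes1)v=\partial_{m,n}\zeta$. By (2.2) we can write

$$v=(\delta\otimes1)\zeta'+v',\qquad \|v'\|=\|\partial_{m,n}\zeta\|.$$

Apply $1\otimes\mu'$, which annihilates $v$. This gives $\partial_{m-1,n+1}\zeta'=-(1\otimes\mu')v'$, so $\|\zeta'\|\le C_{m-1}\|v'\|$. Thus $\|v\|\le(C_{m-1}+1)\|v'\|$, and we may take $C_m=(C_{m-1}+1)/c_0$. $\square$

## 4 Convergent Reduction of Words

Give the letters the weights

$$\alpha(a_i)=t_i/q,\qquad \alpha(x)=1\quad(x\in\mathsf B\cup\mathsf C).$$

All weights are at least $1$, and $\alpha(a_1)=1$. The weight of a word is the product of the weights of its letters. On tensors we use the norm

$$\Big|\sum_w\lambda_ww\Big|_\alpha=\sum_w|\lambda_w|\,\alpha(w),$$

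which dominates the Hilbert norm.

Call a pair of letters $xy$ *leading* if $x\in\mathsf A$ and $y\notin\mathsf A$. The leading pairs form a basis of $L$. Our second condition on $\mathcal U$ is

$$|\rho(xy)|_\alpha\le\theta\,\alpha(x)\alpha(y)\qquad\text{for every leading pair }xy. \tag{4.1}$$

At $R_0$ it holds with $q$ in place of $\theta$, so it holds near $R_0$.

A word on an open chain or a ring is *reduced* if no bond carries a leading pair. Define a linear operator $S$ as follows. It fixes the reduced words. In any other word, it replaces the leading pair $xy$ on the first bond that carries one by $\rho(xy)$. Let $E$ be the coordinate projection onto the span of the non-reduced words.

**Lemma 6.** *The powers $S^t$ converge to a projection $\mathrm{red}$ onto the span of the reduced words. For every tensor $v$,*

$$|\mathrm{red}\,v|_\alpha\le|v|_\alpha,\qquad |ES^tv|_\alpha\le\theta^t|v|_\alpha,$$

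*and $v-\mathrm{red}\,v$ is orthogonal to the ground space.*

**Proof.** By (4.1), $|SEv|_\alpha\le\theta|Ev|_\alpha$. Also $S(1-E)=1-E$. So $S$ is a contraction, and $|ES^tv|_\alpha\le\theta^t|v|_\alpha$. It follows that

$$|S^{t+1}v-S^tv|_\alpha=|(S-1)ES^tv|_\alpha\le2\theta^t|v|_\alpha.$$

Hence $S^t$ converges. The limit fixes the reduced words and is annihilated by $E$. By (3.2), each $S^tv-S^{t+1}v$ lies in the sum of the ranges of the terms of the Hamiltonian. This sum is the orthogonal complement of the ground space. $\square$

On a ring, a reduced word has either all or none of its letters in $\mathsf A$. Lemma 6 therefore gives

$$\dim\ker H_N^\circ\le k^N+(d-k)^N.$$

On the other hand, (2.6) and (3.5) give

$$\dim\ker H_N^\circ=h_N-\operatorname{rank}\partial^\circ\ge h_N-rh_{N-2}=k^N+(d-k)^N.$$

So equality holds, and **$\partial^\circ$ is injective**. Together with (3.5), this proves Theorem 2(i).

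We return to the open chain. Let $Q$ be the coordinate projection of $V^{\otimes m}$ onto $V_{\mathsf A}^{\otimes m}$.

**Lemma 7.** *Let $m\ge2$, let $u$ be a word of length $m-1$ with letters in $\mathsf A$, and let $x$ be any letter. Then*

$$|(1-Q)\,\mathrm{red}(ux)|_\alpha\le\theta^{m-2}|ux|_\alpha.$$

**Proof.** Suppose that the first $s\ge1$ letters of a word lie in $\mathsf A$. The second letter of a leading pair is not in $\mathsf A$, so $S$ leaves the first $s-1$ letters unchanged. Consequently every word occurring in $S^{m-2}(ux)$ begins with a letter of $\mathsf A$.

A reduced word beginning with a letter of $\mathsf A$ has all its letters in $\mathsf A$. Hence

$$(1-Q)\,\mathrm{red}(ux)=(1-Q)\,\mathrm{red}\big(ES^{m-2}(ux)\big),$$

and Lemma 6 gives the bound. $\square$

The mirror construction uses the weights $\beta=\alpha\circ\tau$, that is,

$$\beta(c_i)=\frac1{qt_i},\qquad \beta(x)=1\quad(x\in\mathsf A\cup\mathsf B).$$

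Note that $\beta(c_2)=1$. It gives a $\beta$-contraction $\mathrm{red}'$ of $V^{\otimes n}$ that fixes $V_{\mathsf C}^{\otimes n}$ and satisfies $\operatorname{Im}(1-\mathrm{red}')\subset I_n$. Let $Q'$ be the coordinate projection onto $V_{\mathsf C}^{\otimes n}$. For any letter $y$ and any word $v$ of length $n-1\ge1$ with letters in $\mathsf C$,

$$|(1-Q')\,\mathrm{red}'(yv)|_\beta\le\theta^{n-2}|yv|_\beta. \tag{4.2}$$

## 5 Cancellation across a Cut

Let $2\le m\le n$. On $V^{\otimes m}\otimes V^{\otimes n}$, let $|\cdot|$ be the weighted norm that uses $\alpha$ on the first $m$ sites and $\beta$ on the last $n$. For a tensor on the two sites $m,m+1$, it uses $\alpha$ on the first and $\beta$ on the second.

Fix $b\in\mathsf B$. Our last conditions on $\mathcal U$ are

$$|\rho(a_ic_j)|\le\tfrac12|a_ic_j|\quad(1\le i,j\le k),\qquad |a_1b-\rho(a_1b)|\le2q^{-1}. \tag{5.1}$$

At $R_0$ the left-hand sides are $0$ and $1+q^{-1}$. So both conditions hold near $R_0$.

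Let $\chi$ denote contraction of the sites $m,m+1$ with the unit vector $a_1b$.

**Proposition 8.** *Let $R\in\mathcal U$. There is a tensor*

$$\xi\in V_{\mathsf A}^{\otimes(m-1)}\otimes R\otimes V_{\mathsf C}^{\otimes(n-1)}$$

*with the following two properties.*

*(i) $\chi(\xi)=a_1^{m-1}\otimes c_2^{n-1}$.*

*(ii) The orthogonal projection $\iota$ of $\xi$ onto $\mathcal A_m\otimes\mathcal A_n$ satisfies $\|\iota\|\le16\,q^{-1}\theta^{m-2}$.*

**Proof.** Put

$$W=V_{\mathsf A}^{\otimes m}\otimes V_{\mathsf C}^{\otimes n},\qquad T=\mathrm{red}\otimes\mathrm{red}',\qquad D=(Q\otimes Q')\,T.$$

The maps $T$ and $D$ are contractions for $|\cdot|$. The map $D$ takes values in $W$ and is the identity on $W$.

Define $J:W\to V_{\mathsf A}^{\otimes(m-1)}\otimes R\otimes V_{\mathsf C}^{\otimes(n-1)}$ on words by

$$J(u\,a_ic_j\,v)=u\,\big(a_ic_j-\rho(a_ic_j)\big)\,v,$$

where $a_ic_j$ occupies the sites $m,m+1$. By (5.1), $|Jw-w|\le\frac12|w|$ for all $w\in W$. Since $DJw-w=D(Jw-w)$, the operator $DJ$ is invertible on $W$, and its inverse has norm at most $2$. Set

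$$\xi_0=a_1^{m-1}\big(a_1b-\rho(a_1b)\big)c_2^{n-1},\qquad \xi=\xi_0-J(DJ)^{-1}D\xi_0. \tag{5.2}$$

We have $|\xi_0|\le2q^{-1}$ by (5.1), because $\alpha(a_1)=\beta(c_2)=1$. Also $J$ has norm at most $3/2$. Therefore

$$D\xi=0,\qquad |\xi|\le4|\xi_0|\le8q^{-1}. \tag{5.3}$$

The vector $a_1b$ lies in $L$, so it is orthogonal to the range of $\rho$. It is also orthogonal to every $a_ic_j$. Hence $\chi J=0$ and $\chi(\xi_0)=a_1^{m-1}\otimes c_2^{n-1}$. This proves (i).

For (ii), note that

$$\xi-T\xi\in I_m\otimes V^{\otimes n}+V^{\otimes m}\otimes I_n,$$

so $\|\iota\|\le\|T\xi\|\le|T\xi|$. Since $D\xi=0$,

$$T\xi=\big((1-Q)\,\mathrm{red}\otimes\mathrm{red}'\big)\xi+\big(Q\,\mathrm{red}\otimes(1-Q')\,\mathrm{red}'\big)\xi.$$

Every word occurring in $\xi$ has its first $m-1$ letters in $\mathsf A$ and its last $n-1$ letters in $\mathsf C$. Lemma 7 and (4.2) therefore give

$$|T\xi|\le(\theta^{m-2}+\theta^{n-2})\,|\xi|\le16\,q^{-1}\theta^{m-2}.\qquad\square$$

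The hypothesis $k<d/2$ supplies the letter $b$. The $k^2$ relations with leading pairs $a_ic_j$ are used up in solving $D\xi=0$, and the relation with leading pair $a_1b$ is left over. The hypothesis $k\ge2$ supplies the two colours that make the backgrounds $a_1^{m-1}$ and $c_2^{n-1}$ both have weight one.

## 6 The Low-Lying Spectrum

We now prove the two remaining parts of Theorem 2.

**Proof of Theorem 2(ii).** Take $m=\lfloor N/2\rfloor$ and $n=N-m$, and let $\xi,\iota$ be as in Proposition 8. Let $\zeta$ and $\zeta^\circ$ be the orthogonal projections of $\xi$ onto the domains of $\partial$ and $\partial^\circ$.

The difference $\xi-\zeta$ lies in the sum of the ranges of the terms on bonds disjoint from $(m,m+1)$. Hence $\partial\zeta=\iota$. Likewise $\partial^\circ\zeta^\circ$ is the projection of $\xi$ onto the target space of $\partial^\circ$. The ring has one more bond than the open chain, so its ground spaces are contained in those of the open chain. Thus

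$$\|\partial^\circ\zeta^\circ\|\le\|\partial\zeta\|=\|\iota\|,\qquad \|\zeta\|\ge\|\zeta^\circ\|.$$

The map $\chi$ is a contraction, and it commutes with projections acting on the other sites. Read those sites in the order $m+2,\dots,N,1,\dots,m-1$. By Proposition 8(i), $\chi(\zeta^\circ)$ is then the class of $c_2^{n-1}a_1^{m-1}$ in $\mathcal A_{N-2}$. So (3.6) gives

$$\|\zeta^\circ\|\ge\sigma^{N-2}.$$

Both $\partial$ and $\partial^\circ$ are injective, so (2.5) applies to both chains. Using $2m\ge N-1$, $\theta>q$ and (3.1), we obtain

$$\max(\gamma_N,\gamma_N^\circ)\le\frac{256\,q^{-2}\theta^{2m-4}}{\sigma^{2N-4}}\le256\,q^{-2}\theta^{-5}\Big(\frac\theta{\sigma^2}\Big)^N\le256\,q^{-7}\kappa^N.\qquad\square$$

**Proof of Theorem 2(iii).** Choose $m\ge2$, and then $\varepsilon'\in(0,\varepsilon)$, so that

$$16\,q^{-3}\kappa^m\Big(\varepsilon^{-1/2}+C_m\sqrt{\varepsilon'/\gamma_{2m}}\Big)<1. \tag{6.1}$$

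Let $\xi,\iota\in V^{\otimes2m}$ be given by Proposition 8 with $n=m$. Both $\xi$ and $\xi-\iota$ lie in $I_{2m}$, so $\iota\in I_{2m}$.

Let $N\ge2m$, and take a unit vector $\eta\in\mathcal A_{N-2m}$. Let $\zeta$ be the orthogonal projection of $\xi\otimes\eta$ onto the domain of $\partial=\partial_{m,N-m}$. Applying $\chi$ and (3.6) gives $\|\zeta\|\ge\sigma^{2m-2}$. Hence

$$\|\iota\|\le16\,q^{-3}\kappa^m\|\zeta\|. \tag{6.2}$$

By Lemma 5 there is $\Psi\in\mathcal A_m\otimes\mathcal A_{N-m}$ with $\partial^*\Psi=\zeta$ and $\|\Psi\|\le C_m\|\zeta\|$. By (2.4) its energy is $\langle\Psi,H_N\Psi\rangle=\|\zeta\|^2$. Since $\Psi$ lies in $\mathcal A_m\otimes\mathcal A_m\otimes V^{\otimes(N-2m)}$,

$$\langle\Psi,\iota\otimes\eta\rangle=\langle\Psi,\xi\otimes\eta\rangle=\langle P_{m,m+1}\Psi,\xi\otimes\eta\rangle=\|\zeta\|^2. \tag{6.3}$$

Suppose that $H_N$ has no eigenvalue in $[\varepsilon',\varepsilon]$. Write $\Psi=\Psi_-+\Psi_+$, where the two terms lie in the spectral subspaces for $[0,\varepsilon')$ and $(\varepsilon,\infty)$. The value of the energy gives

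$$\|\Psi_+\|\le\varepsilon^{-1/2}\|\zeta\|.$$

The projection onto $I_{2m}\otimes V^{\otimes(N-2m)}$ is bounded above by $H_N/\gamma_{2m}$, and $\iota\otimes\eta$ lies in its range. Therefore

$$|\langle\Psi_-,\iota\otimes\eta\rangle|\le\sqrt{\varepsilon'/\gamma_{2m}}\;C_m\|\zeta\|\,\|\iota\|.$$

Inserting these two bounds in (6.3) gives

$$\|\zeta\|\le\Big(\varepsilon^{-1/2}+C_m\sqrt{\varepsilon'/\gamma_{2m}}\Big)\|\iota\|.$$

As $\zeta\ne0$, this contradicts (6.1) and (6.2). Hence $H_N$ has an eigenvalue in $[\varepsilon',\varepsilon]$ for every $N\ge2m$. $\square$

The construction uses that the smaller root $k$ of $x^2-dx+r$ is an integer. Whether almost every chain is gapped when $d^2-4r$ is not a perfect square is a question that our method leaves open.
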